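\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notn}[thm]{Notation}

\newcommand\bS{\mathbb S}
\newcommand\E{\mathbb E}
\newcommand\op{\mathcal}
\newcommand\one{\mathbf 1}
\newcommand\syn{\mathsf{Syn}}
\newcommand\gl{\mathrm{gl}_1}
\newcommand\GL{\mathrm{GL}_1}
\newcommand\THH{\mathrm{THH}}
\newcommand\Lf{L_n^f}
\newcommand\re{\operatorname{Re}}
\newcommand\map{\operatorname{Map}}
\newcommand\fib{\operatorname{fib}}
\newcommand\ext{\operatorname{Ext}}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title[Chromatic nonconvergence]{Chromatic nonconvergence for Waldhausen $K$-theory of spaces}
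\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be a prime. Localizing the retractive spaces over $X$ at the Johnson--Wilson theories produces a tower of $K$-theory spectra $A(X;E(n))$, which Waldhausen conjectured to converge when $X$ is a point. We prove that this tower does not converge in general. There are arbitrarily highly connected spaces $X$ with finite homotopy groups for which its limit has uncountable homotopy in every degree at least $2$. The same examples show that a suspension spectrum need not be the limit of its finite localizations $\Lf$.

The main ingredient is a multiplicative refinement of the nilpotence theorem: for every $r$, the Bousfield class of $MU$ is represented by a sequential colimit of $\E_r$-rings that are descendable over the sphere. We deduce that truncated finitary invariants of ring spectra, provided that they preserve limits, invert $MU$-equivalences. Applied to spectra of units, this lifts classes arising from the failure of the telescope conjecture at one height through all higher heights.
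\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{wal-chromatic}, Waldhausen proposed to study the $K$-theory spectrum $A(*)$ one chromatic height at a time, by replacing the weak homotopy equivalences of finite complexes with larger classes of homology equivalences. He conjectured that the resulting tower converges; see \cite[Conjecture 1.8]{bmy} for a modern statement. Hess and Shipley \cite{hess-shipley} studied such localized theories $A(X;\op E)$ for every simplicial set $X$ and every homology theory $\op E$. At a prime $p$, the Johnson--Wilson theories thus give a comparison map
\begin{equation}\label{eqn:comparison}
A(X;H\mathbb Z_{(p)})\longrightarrow \holim_n A\big(X;E(n)\big)
\end{equation}
for every $X$, and one would like to know whether the localized theories determine the Waldhausen $K$-theory of spaces in this way.

In this paper we prove that they do not, even for highly connected spaces of finite type. The cause is the failure of the telescope conjecture, due to Burklund, Hahn, Levy and Schlank \cite{bhls}. That failure produces unexpected classes at each stage of the tower, but such classes affect the limit only if they lift arbitrarily far up. Our work consists in constructing the lifts.

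\subsection{Nonconvergence of chromatic towers}

Let $L_n$ denote $E(n)$-localization and $\Lf$ the associated finite localization. In positive degrees, $A(*;E(n))$ agrees with $K(\Lf\bS)$. For general $X$ there is a second natural version of the tower, namely $K(\Lf\Sigma^\infty_+\Omega X)$, in which one localizes fiberwise over $X$. We treat both.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro-A}
For every prime $p$ and every $c\geq1$, there is a $c$-connected space $X$, whose homotopy groups are finite $p$-groups, such that
$$\pi_k\holim_n A\big(X;E(n)\big)\quad\text{and}\quad \pi_k\holim_n K(\Lf\Sigma^\infty_+\Omega X)$$
have uncountable mod $p$ reduction for all $k\geq2$. In particular, \eqref{eqn:comparison} is not surjective on $\pi_k$ for any $k\geq 2$, and it is not an equivalence after $p$-completion.
\end{thm}

The classes responsible are already visible in stable homotopy theory.

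\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro-susp}
Telescopic chromatic convergence fails for suspension spectra. For $X$ as above and $Y=\Omega X$, the map
$$\Sigma^\infty Y\longrightarrow\holim_n\Lf\Sigma^\infty Y$$
has uncountable cokernel on $\pi_k$ for all $k\geq1$.
\end{thm}

More generally, every tower of smashing localizations between $\Lf$ and $L_n$, other than $L_n$ itself, fails to converge on some space (Corollary \ref{cor:towers}). It also follows that there is no rate of convergence for \eqref{eqn:comparison} that is uniform over finite complexes (Corollary \ref{cor:finite}).

The earlier results on these convergence questions were positive. Hopkins and Ravenel proved that finite $p$-local spectra are the limits of their $L_n$-towers \cite[Theorem 7.5.7]{ravenel} and that suspension spectra are harmonic \cite{hopkins-ravenel}. Barthel extended the first result to connective spectra of finite projective $BP$-dimension \cite{barthel}. McClure and Staffeldt proved convergence of the tower $K(\tau_{\geq0}L_n\bS)$ \cite{mcclure-staffeldt}. Blumberg, Mandell and Yuan proved $p$-adic convergence of $TC(L_n\bS)$ \cite{bmy-tc}, and showed that Waldhausen's map for a point is $p$-locally the inclusion of a summand \cite{bmy}. Recently Ko identified the limit of the nonconnective $K$-theory of the $\Lf\bS$ with the continuous $K$-theory of a limit of categories, and conjectured that it is strictly larger than $K(\bS_{(p)})$ \cite{ko}.

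\begin{rmk}
Our examples are infinite dimensional, and we do not settle Waldhausen's original case $X=*$. The classes we construct come from the telescopic tower of $\Sigma^\infty_+\Omega X$. For a point this is the telescopic tower of the sphere, whose convergence remains open \cite{bmy}, \cite{ko}.
\end{rmk}

\subsection{From nilpotence to units}

The map $\bS\to MU$ is the basic example of a Hopf--Galois extension of ring spectra \cite{rognes}. It is not faithful, so modules do not descend along it. We show that, up to Bousfield equivalence, it can nevertheless be approximated by extensions along which all modules descend. Following Mathew \cite{mathew-galois}, call a ring spectrum $B$ \emph{descendable} if some smash power of the map $\fib(\bS\to B)\to\bS$ is null.

\begin{thm}[Theorems \ref{thm:descendable} and \ref{thm:descent}]\label{thm:intro-descent}
Let $1\leq r<\infty$. There is a sequence of descendable $\E_r$-rings whose colimit is Bousfield equivalent to $MU$. Consequently, for every $t<\infty$, any functor from $\E_r$-rings to $t$-truncated spaces that preserves limits and filtered colimits inverts $MU$-equivalences.
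\end{thm}

For the functor corepresented by the zero ring, the second statement says that an $MU$-acyclic $\E_r$-ring is zero. It is thus a refinement of the nilpotence theorem \cite{dhs}, on which its proof depends.

We call $\Delta_n=\fib(\Lf\bS\to L_n\bS)$ the \emph{telescopic defect}. The Bousfield--Kuhn functor identifies an $\E_\infty$-ring with its spectrum of units after localization at a single height. On the defect, we obtain an identification of homotopy groups at all heights simultaneously.

\begin{thm}[Theorem \ref{thm:exp}]\label{thm:intro-exp}
For every $\E_\infty$-ring $R$ and every $k\geq1$, there is a natural isomorphism of towers
$$\big\{\pi_k(\Delta_n\wedge\gl R)\big\}_n\cong\big\{\pi_k(\Delta_n\wedge R)\big\}_n.$$
\end{thm}

It is essential here that the range $k\geq1$ does not depend on $n$. For $R=\Sigma^\infty_+\Omega^\infty D$, the tautological map $D\to\gl R$ then carries the whole tower $\pi_k(\Delta_n\wedge D)$ into the telescopic tower of a space, and from there into Waldhausen $K$-theory.

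\subsection{Structure of this article}

Theorem \ref{thm:intro-descent} is proved in Section \ref{sec:descent}. In Section \ref{sec:units} we apply it to spectra of units, and in Section \ref{sec:K} we transport the resulting classes to $A(X;E(n))$ and detect them by a trace. The examples are constructed in Section \ref{sec:main}. Appendix \ref{appendix} contains the facts about synthetic spectra used in Section \ref{sec:descent}.

\subsection{Remarks on the origin of the methods}

Burklund \cite{burklund} constructed $\E_r$-structures on quotients by placing the obstructions above a vanishing line in a deformation of the category of spectra. Section \ref{sec:descent} follows this strategy, with the vanishing curve of Hopkins and Smith in place of a vanishing line. The use of truncatedness to pass descent through a filtered colimit is familiar from algebraic geometry, e.g., \cite{bhatt-mathew}.

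Section \ref{sec:units} builds on the comparison of $\gl R$ with its localizations by Ando, Hopkins and Rezk \cite{ahr}. The single-height antecedent of Corollary \ref{cor:lift} is Kuhn's $T(n)$-local splitting of $\Sigma^\infty\Omega^\infty D\to D$ \cite{kuhn}. The closest relative of Theorem \ref{thm:intro-descent} known to us is the announced theorem of Burklund, Clausen and Levy that the $T(n)$-local and $K(n)$-local spheres have the same finite Galois theory. We do not use that result.

\subsection{Notation and conventions}\label{sec:conventions}

\begin{itemize}
\item We work in the $\infty$-categories of spaces and spectra. The sphere spectrum is $\bS$, and $K(-)$ applied to a ring spectrum or a category is connective $K$-theory.
\item A prime $p$ is fixed. For $i\geq 1$, let $V_i$ be a finite $p$-local spectrum of type $i$, and let $T(i)$ be the telescope of a $v_i$-self map of $V_i$. Its Bousfield class is independent of these choices \cite{hopkins-smith}. We set $T(0)=H\mathbb Q$, and $K(i)$ is Morava $K$-theory.
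\item The functor $\Lf$ is localization at $T(0)\vee\dots\vee T(n)$. Its acyclics are generated by the finite $E(n)$-acyclic spectra. Both $\Lf$ and $L_n$ are smashing \cite{miller}, \cite{ravenel}.
\item Since $\Lf MU\simeq L_nMU$ \cite[\S1]{hovey}, the defect satisfies $MU\wedge\Delta_n\simeq0$. In particular, its homotopy groups are torsion. The $\Delta_n$ form a tower over the tower $\Lf\bS$.
\item The functor $\gl$, from $\E_\infty$-rings to connective spectra, is right adjoint to $\Sigma^\infty_+\Omega^\infty$. For $k\geq1$ we identify $\pi_k\gl R$ with $\pi_kR$.
\item For $i\geq 1$ there is a functor $\Phi_i$ on pointed spaces with $\Phi_i\Omega^\infty\simeq L_{T(i)}$ \cite{bousfield}, \cite{kuhn}. Applying it to the identity component of $\GL R$ gives a natural equivalence
\begin{equation}\label{eqn:BK}
L_{T(i)}\gl R\simeq L_{T(i)}R.
\end{equation}
\item The trivial square-zero extension of $R$ by a module $M$ is denoted $R\oplus M$.
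\end{itemize}

\section{Descendable approximations to $MU$}\label{sec:descent}

The goal of this section is to prove the two theorems below. Nothing in it is localized at $p$.

\begin{thm}\label{thm:descendable}
For every $1\leq r<\infty$, there is a sequence $B_1\to B_2\to\cdots$ of descendable $\E_r$-rings whose colimit $B$ is Bousfield equivalent to $MU$.
\end{thm}

\begin{thm}\label{thm:descent}
Let $L$ be a smashing localization of spectra, possibly the identity, and let $r\geq1$ and $t$ be integers. Let $\op G$ be a functor from $L$-local $\E_r$-rings to $t$-truncated spaces that preserves limits and filtered colimits. If $R\to R'$ is an $MU$-equivalence of $L$-local $\E_r$-rings, then $\op G(R)\to\op G(R')$ is an equivalence.
\end{thm}

The rings $B_l$ are obtained by freely coning off a map of Adams--Novikov filtration $r+3$. The cells of weight $m$ in such a ring have dimension at most a constant times $m$, and filtration at least $2m$. For large $m$ they lie above the Adams--Novikov vanishing curve. We use synthetic spectra to keep track of filtration while treating infinitely many weights.

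\subsection{The vanishing curve}

Give $\overline{MU}=MU/\bS$ a cell structure with only even cells, finitely many in each dimension. Let $J=\Sigma^{-1}\overline{MU}$ be the fiber of $\bS\to MU$. We need the following form of the nilpotence theorem.

\begin{thm}[Hopkins--Smith]\label{thm:curve}
For every $a\geq1$, there is an $m_0$ such that, for all $m\geq m_0$, the map $J^{\wedge m}\to\bS$ is null on the $am$-skeleton.
\end{thm}

\begin{rmk}
See \cite[\S3.5]{hopkins} for a discussion and \cite[Theorem 3.30]{mathew-examples} for a proof. The usual formulation is that there is a function $g(d)=o(d)$ such that, for every connective spectrum $Z$, all elements of $\pi_dZ$ of Adams--Novikov filtration at least $g(d)$ vanish. One takes $Z$ to be the $am$-fold suspension of the dual of the skeleton. It is enough to know this at each prime separately: the fiber of $\bS_{(p)}\to BP$ is $(2p-3)$-connective, so primes with $2p-3>a$ impose no condition on $m$.
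\end{rmk}

We refer to Appendix \ref{appendix} for the category $\syn$, the functors $\nu$ and $\re$, the spheres $S^{k,s}$ of stem $k$ and filtration $s$, and the map $\tau:S^{0,-1}\to\one$. For $\phi:P\to\one$, we write $\tau^m\phi$ for the composite of $\phi$ with $\tau^m\otimes P:S^{0,-m}\otimes P\to P$.

\begin{defn}
Let $\op C(d,s)$ be the smallest class of objects of $\syn$ that is closed under extensions and contains $0$ and all $S^{k,t}$ with $k\leq d$ and $t\geq s$.
\end{defn}

It is immediate that
\begin{equation}\label{eqn:classes}
\op C(d,s)\otimes\op C(d',s')\subseteq\op C(d+d',s+s')\quad\text{and}\quad\Sigma\,\op C(d,s)=\op C(d+1,s-1).
\end{equation}
By (S2), the fiber of $\one\to\nu MU$ is $\widetilde J=\Sigma^{-1}\nu\overline{MU}$.

\begin{lem}\label{lem:torsion}
Suppose that $J^{\wedge m}\to\bS$ is null on the $d$-skeleton. If $P\in\op C(d,m)$, then $\tau^m\phi=0$ for every $\phi:P\to\one$.
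\end{lem}

\begin{proof}
The cofiber of $\widetilde J^{\otimes(i+1)}\to\widetilde J^{\otimes i}$ is $\Sigma^{-i}\nu(\overline{MU}^{\wedge i}\wedge MU)$. By (S4), it receives no nonzero maps from $S^{k,t}$ when $t>i$. Hence $\phi$ lifts to $\widetilde J^{\otimes m}=\Sigma^{-m}\nu Z$, where $Z=\overline{MU}^{\wedge m}$.

Let $Z_0$ be the $(d+m)$-skeleton of $Z$. Since $Z$ has only even cells, the cofiber of $\Sigma^{-m}\nu Z_0\to\Sigma^{-m}\nu Z$ is a sequential colimit of finite extensions of spheres $S^{k,m}$ with $k>d$. By compactness and Lemma \ref{lem:negative}, it receives no nonzero maps from $P$. Thus $\phi$ lifts further to $\Sigma^{-m}\nu Z_0$, and $\tau^m\phi$ factors through the composite
$$\nu(\Sigma^{-m}Z_0)\simeq S^{0,-m}\otimes\Sigma^{-m}\nu Z_0\xrightarrow{\tau^m}\Sigma^{-m}\nu Z_0\longrightarrow\nu\bS.$$
Because $\nu$ is fully faithful and $\re\nu\simeq\mathrm{Id}$, this composite is determined by its realization. The latter is the restriction of $J^{\wedge m}\to\bS$ to the $d$-skeleton, which is null.
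\end{proof}

\subsection{Free quotients of the sphere}

Fix $r\geq 1$, and set $s=r+3$.

\begin{defn}
For $l\geq1$, let $\widetilde J_l=\Sigma^{-1}\nu\big(\overline{MU}^{(l)}\big)$, where the superscript denotes the $l$-skeleton. Let $U_l$ be the cofiber of $\widetilde J_l^{\otimes s}\to\one$. Let $\widetilde B_l$ be the free $\E_r$-algebra on the pointed object, i.e., the $\E_0$-algebra, $\one\to U_l$. Set $B_l=\re\widetilde B_l$.
\end{defn}

\begin{lem}\label{lem:layers}
Let $\widetilde I=\fib(\one\to\widetilde B_l)$ and $b=sl+r+1$. For every $q\geq1$, the object $\widetilde I^{\otimes q}$ is the colimit of a sequence $N_0\to N_1\to\cdots$ with $N_m=0$ for $m<q$ and $N_m/N_{m-1}\in\op C(bm,2m)$ for all $m\geq 1$.
\end{lem}

\begin{proof}
Put $H=\Sigma(\widetilde J_l^{\otimes s})$. Since $\widetilde J_l\in\op C(l,1)$, we have $H\in\op C(sl+1,s-1)$.

Regard $\one\to U_l\to U_l\to\cdots$ as a pointed filtered object, and form the free $\E_r$-algebra on it with respect to Day convolution. The colimit and associated graded functors are symmetric monoidal and preserve colimits, so they commute with free algebras. We obtain an exhaustive filtration of $\widetilde B_l$ whose associated graded is the free $\E_r$-algebra on $H$, placed in weight one. Its $m$th layer is
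$$\big(\mathrm{Conf}_m(\mathbb R^r)_+\otimes H^{\otimes m}\big)_{h\Sigma_m}.$$
The unordered configuration space has the homotopy type of a finite complex of dimension at most $rm$. This layer is therefore a finite extension of objects $\Sigma^iH^{\otimes m}$ with $0\leq i\leq rm$. By \eqref{eqn:classes}, it lies in $\op C(bm,(s-1-r)m)=\op C(bm,2m)$, and so does its desuspension.

This proves the lemma for $q=1$. For general $q$, use the tensor product filtration and \eqref{eqn:classes}.
\end{proof}

\begin{prop}\label{prop:descendable}
The $\E_r$-ring $B_l$ is descendable.
\end{prop}

\begin{proof}
By Theorem \ref{thm:curve}, choose $q\geq1$ such that $J^{\wedge m}\to\bS$ is null on the $2bm$-skeleton for all $m\geq q$. Filter $\widetilde I^{\otimes q}$ as in Lemma \ref{lem:layers}. Put $q_j=2^jq$, and define
$$Q_j=\widetilde I^{\otimes q}/N_{q_j-1}\quad\text{and}\quad P_j=N_{2q_j-1}/N_{q_j-1}.$$
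Then $Q_0=\widetilde I^{\otimes q}$ and $\colim_jQ_j\simeq0$. There are cofiber sequences $P_j\to Q_j\to Q_{j+1}$, and $P_j\in\op C(2bq_j,2q_j)$.

Starting from the canonical map $\phi_0:\widetilde I^{\otimes q}\to\one$, we construct maps
$$\phi_j:S^{0,q-q_j}\otimes Q_j\longrightarrow\one.$$
Suppose that $\phi_j$ is given. The object $S^{0,q-q_j}\otimes P_j$ lies in $\op C(2bq_j,q_j+q)$, hence in $\op C(2bq_j,q_j)$. By Lemma \ref{lem:torsion}, the map $\tau^{q_j}\phi_j$ vanishes on $S^{0,q-2q_j}\otimes P_j$. It therefore factors through $S^{0,q-q_{j+1}}\otimes Q_{j+1}$, and we let $\phi_{j+1}$ be such a factorization.

Since $\re$ inverts $\tau$, we obtain maps $\re Q_j\to\bS$ that are compatible up to homotopy. Thus $\re\phi_0$ factors through the mapping telescope of the $\re Q_j$, which is contractible. As $\re\phi_0$ is the $q$th smash power of $\fib(\bS\to B_l)\to\bS$, the proof is complete.
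\end{proof}

\subsection{Proof of Theorems \ref{thm:descendable} and \ref{thm:descent}}

\begin{proof}[Proof of Theorem \ref{thm:descendable}]
The inclusions of skeleta induce $\E_r$-maps $B_l\to B_{l+1}$. Their colimit $B$ is the free $\E_r$-ring on the pointed spectrum $\bS\to U$, where $U$ is the cofiber of $J^{\wedge s}\to\bS$.

The spectrum $U$ is a finite extension of the spectra $J^{\wedge i}\wedge MU$ for $0\leq i<s$. Since the unit of $B$ factors through $U$, the spectrum $B$ is a retract of $U\wedge B$. Hence $MU$-acyclic spectra are $B$-acyclic. Conversely, the pointed map $U\to MU$ extends to a ring map $B\to MU$, so $B$-acyclic spectra are $MU$-acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:descent}]
Apply Theorem \ref{thm:descendable} with $r+1$ in place of $r$. By Dunn additivity \cite[Theorem 5.1.2.2]{lurie}, each $B_l$ is an associative algebra in $\E_r$-rings. Hence $R\wedge B_l^{\wedge\bullet+1}$ is a cosimplicial $L$-local $\E_r$-ring under $R$, natural in $R$ and $l$.

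Let $I_l=\fib(\bS\to B_l)$. The fibers of the maps from $R$ to the partial totalizations form the tower $\{R\wedge I_l^{\wedge m+1}\}_m$ \cite[\S2]{mnn}. By descendability, this tower has trivial limit, so $R\simeq\operatorname{Tot}(R\wedge B_l^{\wedge\bullet+1})$. As $\op G$ preserves limits,
$$\op G(R)\simeq\operatorname{Tot}\op G(R\wedge B_l^{\wedge\bullet+1})$$
for every $l$. On cosimplicial $t$-truncated spaces, totalization agrees with a fixed partial totalization, and so commutes with filtered colimits. Passing to the colimit over $l$ yields a natural equivalence
$$\op G(R)\simeq\operatorname{Tot}\op G(R\wedge B^{\wedge\bullet+1}).$$
The right-hand side inverts $B$-equivalences, which are the $MU$-equivalences.
\end{proof}

\section{Units and the telescopic defect}\label{sec:units}

We now apply Theorem \ref{thm:descent} to prove the following precise version of Theorem \ref{thm:intro-exp}.

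\begin{thm}\label{thm:exp}
For every $\E_\infty$-ring $R$ and all $k\geq1$, there are isomorphisms
$$e_n:\pi_k(\Delta_n\wedge\gl R)\xrightarrow{\ \cong\ }\pi_k(\Delta_n\wedge R),$$
natural in $R$ and compatible as $n$ varies, with the following property. Let $\bar e_n$ be the composite of $e_n$ with the map to $\pi_k\Lf R=\pi_k\gl\Lf R$. If $M$ is $\Lf$-local and $\lambda:\gl\Lf R\to M$ is any map, then $\lambda_*\bar e_n$ is induced by
$$\Delta_n\wedge\gl R\longrightarrow\Lf\bS\wedge\gl\Lf R\xrightarrow{1\wedge\lambda}\Lf\bS\wedge M\simeq M.$$
\end{thm}

To state the consequence we need, recall that there is a natural splitting
\begin{equation}\label{eqn:square-zero}
\gl(R\oplus M)\simeq\gl R\vee\tau_{\geq0}M,
\end{equation}
inducing the evident splitting on positive homotopy groups. Indeed, the complement of $\gl R$ is a product-preserving functor of $M$ with underlying space $\Omega^\infty M$, and the lift of $\Omega^\infty$ to such a functor is unique \cite[\S2]{ggn}.

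\begin{notn}\label{notn:Lambda}
For a $0$-connected spectrum $D$, let $\Lambda_D=\Sigma^\infty_+\Omega^\infty D$, and let $u:D\to\gl\Lambda_D$ be the unit of the adjunction. Let $\rho:\Lambda_D\to\bS\oplus D$ be the map of augmented $\E_\infty$-rings adjoint to the inclusion of $D$ in \eqref{eqn:square-zero}. Let $\ell:\Lambda_D\to D$ be its second component, which factors through $\Lambda_D/\bS\simeq\Sigma^\infty\Omega^\infty D$.
\end{notn}

\begin{cor}\label{cor:lift}
For every $0$-connected spectrum $D$ and all $k\geq1$, there is a map of towers
$$\sigma_n:\pi_k(\Delta_n\wedge D)\longrightarrow\pi_k\Lf\Lambda_D,$$
with image in the kernel of the augmentation, such that $\ell_*\sigma_n$ is the canonical map $\pi_k(\Delta_n\wedge D)\to\pi_k\Lf D$.
\end{cor}

\subsection{Maps from finite spectra to units}

\begin{prop}\label{prop:strict}
Let $R\to R'$ be an $MU$-equivalence of $\Lf$-local $\E_\infty$-rings. If $F$ is a connective finite $p$-local spectrum of type $n+1$, then
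$$\map(F,\gl R)\longrightarrow\map(F,\gl R')$$
is an equivalence.
\end{prop}

\begin{proof}
Being torsion, $F$ is finite also as an integral spectrum. For some $r\geq2$ we can therefore write $\Sigma^rF\simeq\Sigma^\infty W$, where $W$ is an $(r-1)$-connected finite pointed complex. Define a functor on $\Lf$-local $\E_{r+1}$-rings by
$$\op G(R)=\map_*(W,B^r\GL R),$$
where $B^r$ denotes $r$-fold delooping. On $\E_\infty$-rings, it agrees with $\map(F,\gl R)$. We check the hypotheses of Theorem \ref{thm:descent}.

Since $W$ is finite and $\Lf$ is smashing, $\op G$ preserves filtered colimits. Since $W$ is $(r-1)$-connected, $\op G(R)$ is the space of $\E_r$-ring maps $\Sigma^\infty_+\Omega^rW\to R$, so $\op G$ preserves limits. Finally, $\op G(R)$ is a loop space, because $R$ is an $\E_{r+1}$-ring, and
$$\Omega^r\op G(R)\simeq\map_*(W,\GL R)\simeq\map(\Sigma^\infty W,R)\simeq *,$$
because $W$ is connected and $\Sigma^\infty W$ is $\Lf$-acyclic. Hence $\op G(R)$ is $(r-1)$-truncated.
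\end{proof}

\begin{lem}\label{lem:local}
Let $G$ be a $p$-local spectrum such that $\map(F,G)\simeq *$ for every connective finite $p$-local $F$ of type $n+1$. Then $\pi_kG\to\pi_k\Lf G$ is an isomorphism for all $k\geq1$.
\end{lem}

\begin{proof}
Let $C=\fib(G\to\Lf G)$. Then $\map(F,C)\simeq *$ for the same $F$, and we must show that $\pi_kC=0$ for $k\geq0$.

Let $x\in\pi_kC$. We show inductively that, for $0\leq i\leq n+1$, the class $x$ factors through $\Sigma^kF_i$ for some connective finite $p$-local $F_i$ of type $i$. Take $F_0=\bS_{(p)}$. Given $\Sigma^kF_i\to C$ with $i\leq n$, choose a $v_i$-self map $v$ of $F_i$, where $v=p$ if $i=0$. Since $C$ is $T(i)$-acyclic, $v^{-1}[F_i,C]_*=0$. The map therefore extends over the cofiber $F_{i+1}$ of some power of $v$, which is connective of type $i+1$.

Every map $\Sigma^kF_{n+1}\to C$ is null, so $x=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exp} and of Corollary \ref{cor:lift}}

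\begin{proof}[Proof of Theorem \ref{thm:exp}]
Let $G_n$ be the $p$-localization of the fiber of $\gl\Lf R\to\gl L_nR$. Translation by $1$ identifies $\pi_kG_n$ with $\pi_k(\Delta_n\wedge R)$ for $k\geq1$. Consider the zigzag
$$\Delta_n\wedge\gl R\xrightarrow{\alpha}\Delta_n\wedge\gl\Lf R\xleftarrow{\beta}\Delta_n\wedge G_n\xrightarrow{\gamma}\Lf G_n\xleftarrow{\delta}G_n,$$
which is natural in $R$ and in $n$. We show that all four maps are isomorphisms on $\pi_k$ for $k\geq1$.

For any $Z$, the spectrum $\Delta_n\wedge Z$ is $\Lf$-local and rationally trivial. It thus vanishes as soon as it is $T(i)$-acyclic for $1\leq i\leq n$. For such $i$, \eqref{eqn:BK} shows that $\gl R\to\gl\Lf R$ is a $T(i)$-equivalence and that
$$T(i)\wedge\Delta_n\wedge\gl L_nR\simeq T(i)\wedge\Delta_n\wedge L_nR\simeq0.$$
Hence $\alpha$ and $\beta$ are equivalences.

The cofiber of $\gamma$ is $L_nG_n$. By \eqref{eqn:BK}, $G_n$ is $K(i)$-acyclic for $1\leq i\leq n$, so $L_nG_n$ is the rationalization of $G_n$. Its positive homotopy groups vanish, since those of $G_n$ are torsion. This settles $\gamma$.

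The map $\Lf R\to L_nR$ is an $MU$-equivalence of $\Lf$-local $\E_\infty$-rings. By Proposition \ref{prop:strict}, $G_n$ satisfies the hypothesis of Lemma \ref{lem:local}; note that $p$-localization does not affect maps out of a finite $p$-torsion spectrum. This settles $\delta$.

Set $e_n=\delta_*^{-1}\gamma_*\beta_*^{-1}\alpha_*$. A map $\lambda$ as in the statement induces a map $G_n\to M$, which extends along $\delta$ to $\lambda':\Lf G_n\to M$. Hence $\lambda_*\bar e_n=\lambda'_*\gamma_*\beta_*^{-1}\alpha_*$. Since $\lambda'\gamma$ is the composite of $\beta$ with $\Delta_n\wedge\gl\Lf R\to\Lf\bS\wedge M\simeq M$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lift}]
Set $\sigma_n=\bar e_n\circ(\Delta_n\wedge u)_*$. The composite of $u$ with $\gl\Lambda_D\to\gl\bS$ is null, so by naturality $\sigma_n$ lands in the kernel of the augmentation. Using \eqref{eqn:square-zero}, let $\lambda$ be the composite
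$$\gl\Lf\Lambda_D\xrightarrow{\ \rho\ }\gl(\Lf\bS\oplus\Lf D)\longrightarrow\tau_{\geq0}\Lf D\longrightarrow\Lf D.$$
It induces $\ell_*$ on $\pi_k$. By the definition of $\rho$, its restriction along $u$ is the localization map $D\to\Lf D$. The last assertion of Theorem \ref{thm:exp} now identifies $\ell_*\sigma_n$ with the canonical map.
\end{proof}

\section{From units to Waldhausen $K$-theory}\label{sec:K}

Following \cite[\S2.2]{hess-shipley}, $A(X;\op E)$ is the $K$-theory of the Waldhausen category of homotopically finite retractive spaces over $X$, with the injections as cofibrations and the $\op E$-homology isomorphisms as weak equivalences. Equivalently, $Z\to Z'$ is a weak equivalence when $Z/X\to Z'/X$ is an $\op E$-homology isomorphism. In this section we show that the classes of Corollary \ref{cor:lift} remain visible in this theory.

For a ring spectrum $R$ and $k\geq1$, let
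$$\iota:\pi_kR\cong\pi_{k+1}B\GL R\longrightarrow K_{k+1}(R)$$
be the homomorphism given by automorphisms of the free module of rank one.

\begin{thm}\label{thm:retract}
Let $D$ be a $0$-connected spectrum, and let $X=\Omega^\infty\Sigma D$, so that $\Lambda_D=\Sigma^\infty_+\Omega X$. For every $k\geq1$, there are maps of towers
\begin{multline*}
\pi_k(\Delta_n\wedge D)\xrightarrow{\sigma_n}\pi_k\Lf\Lambda_D\xrightarrow{\ \iota\ }K_{k+1}(\Lf\Lambda_D)\\
\longrightarrow\pi_{k+1}A\big(X;E(n)\big)\longrightarrow\pi_k\Lf D
\end{multline*}
whose composite is the canonical map.
\end{thm}

\subsection{Comparison with ring spectra}

\begin{lem}\label{lem:sandwich}
Let $X$ be a pointed connected space and $\Lambda=\Sigma^\infty_+\Omega X$. Let $\rho:\Lambda\to\bS\oplus M$ be a map of augmented ring spectra. For $i\geq1$, the map of towers induced by $\rho$ factors as
$$K_i(\Lf\Lambda)\longrightarrow\pi_iA\big(X;E(n)\big)\longrightarrow K_i\big(\Lf(\bS\oplus M)\big).$$
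The first map is natural in $X$, and it is an isomorphism when $X=*$.
\end{lem}

\begin{proof}
The Spanier--Whitehead stabilization of the homotopically finite retractive spaces over $X$ is the stable $\infty$-category $\op P$ of finite cell $\Lambda$-modules. If $N$ is the module corresponding to $Z$, then $\bS\wedge_\Lambda N\simeq\Sigma^\infty(Z/X)$. The $\op E$-acyclic retractive spaces therefore stabilize to the thick subcategory $\op P^{\op E}$ of those $N$ for which $\bS\wedge_\Lambda N$ is $\op E$-acyclic.

By invariance of $K$-theory under stabilization and the fibration theorem \cite[1.6.2, 1.6.4]{wal-spaces}, $A(X;\op E)$ is the cofiber of $K(\op P^{\op E})\to K(\op P)$; see \cite{bgt} for the comparison with $\infty$-categorical $K$-theory. Applying the fibration theorem to $\op P$ as well, we get
\begin{equation}\label{eqn:verdier}
A(X;\op E)\simeq K(\op P/\op P^{\op E}),
\end{equation}
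naturally in $X$ and with respect to inclusions of classes of acyclics.

Let $\op P_n\subseteq\op P$ consist of the modules $N$ with $\Lf N\simeq0$. Then $\op P_n\subseteq\op P^{E(n)}$, with equality when $X=*$. The $\Lf$-acyclic $\Lambda$-modules are generated by the compact modules $\Lambda\wedge F$, with $F$ finite and $E(n)$-acyclic. By \cite{neeman}, the idempotent completion of $\op P/\op P_n$ is thus the category of perfect $\Lf\Lambda$-modules. Cofinality gives $K_i(\op P/\op P_n)\cong K_i(\Lf\Lambda)$ for $i\geq1$, which defines the first map.

For the second, it suffices to show that base change to $\Lf(\bS\oplus M)$ annihilates every $N\in\op P^{E(n)}$. The spectrum $\bS\wedge_\Lambda N$ is finite and $E(n)$-acyclic, hence $\Lf$-acyclic. Since $\Lambda$ acts on the ideal $M$ through its augmentation, there is a cofiber sequence
$$M\wedge(\bS\wedge_\Lambda N)\longrightarrow(\bS\oplus M)\wedge_\Lambda N\longrightarrow\bS\wedge_\Lambda N,$$
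so the middle term is $\Lf$-acyclic too.
\end{proof}

\subsection{Detection by the trace}

The next lemma is a localized form of the standard first-order calculation of the trace on a square-zero extension (cf.~\cite{dundas-mccarthy}).

\begin{lem}\label{lem:trace}
For every spectrum $M$ and every $k\geq1$, there is a map of towers
$$\theta:K_{k+1}\big(\Lf(\bS\oplus M)\big)\longrightarrow\pi_k\Lf M$$
such that $\theta\iota$ is the projection $\pi_k\Lf\bS\oplus\pi_k\Lf M\to\pi_k\Lf M$.
\end{lem}

\begin{proof}
Placing $M$ in weight one splits $\THH(\bS\oplus M)$ according to weight, and the summand of weight one is $S^1_+\wedge M$. Since $\Lf$ is smashing, the trace provides a natural map
$$K\big(\Lf(\bS\oplus M)\big)\to\Lf\THH(\bS\oplus M)\to\Lf(S^1_+\wedge M)\to\Sigma\Lf M.$$
Let $\theta'$ be its effect on $\pi_{k+1}$. The trace of $K(\Lf\bS)$ has weight zero, so $\theta'\iota$ vanishes on $\pi_k\Lf\bS$. We claim that $\theta'\iota(x)=\pm x$ for $x\in\pi_k\Lf M$, with a sign depending only on $k$. We can then set $\theta=\pm\theta'$.

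By naturality for the maps $S^k\xrightarrow{x}\Lf M\leftarrow M$, it suffices to prove the claim for the generator $x$ of $\pi_kS^k$, and to do so before localization. The ring $T=\Sigma^\infty_+\Omega S^{k+1}$ is the free associative ring spectrum on $S^k$. The map $T\to\bS\oplus S^k$ is an equivalence in weights at most one, and so is its effect on $\THH$. The class $\iota(x)$ is the image of
$$S^{k+1}\simeq B\Omega S^{k+1}\longrightarrow B\GL T\longrightarrow\Omega^\infty K(T).$$
The trace of this class in $\THH(T)\simeq\Sigma^\infty_+\map(S^1,S^{k+1})$ is given by the inclusion of the constant loops \cite{bhm}, which is split injective in homology.

The weight $m$ part of $\THH(T)$ is $S^1_+\wedge_{C_m}(S^k)^{\wedge m}$ for $m\geq1$. Weight one contributes $\mathbb Z$ to $H_{k+1}$, and the only other contribution is a $\mathbb Z/2$ when $k=1$ and $m=2$. The constant loops therefore project to a generator of $H_{k+1}(\Sigma S^k)$, which proves the claim.
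\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:retract}]
Apply Lemma \ref{lem:sandwich} to the map $\rho$ of Notation \ref{notn:Lambda}, and compose with $\theta$. By naturality of $\iota$, the total composite is
$$\theta\rho_*\iota\sigma_n=\theta\iota\rho_*\sigma_n=\ell_*\sigma_n.$$
This is the canonical map, by Corollary \ref{cor:lift}.
\end{proof}

\section{The nonconvergence theorem}\label{sec:main}

We can now prove Theorems \ref{thm:intro-A} and \ref{thm:intro-susp} together.

\begin{thm}\label{thm:main}
For every $c\geq1$, there is a $c$-connected infinite loop space $X$, whose homotopy groups are finite $p$-groups, with the following property. For all $k\geq1$, each of the groups
$$\pi_{k+1}\holim_nA\big(X;E(n)\big),\quad\pi_{k+1}\holim_nK(\Lf\Sigma^\infty_+\Omega X),\quad\pi_k\holim_n\Lf\Sigma^\infty\Omega X$$
surjects onto an uncountable $\mathbb F_p$-vector space. On the other hand, the spectra $A(X)$, $A(X;H\mathbb Z_{(p)})$, $K\big((\Sigma^\infty_+\Omega X)_{(p)}\big)$ and $\Sigma^\infty\Omega X$ have countable homotopy groups. None of the three towers therefore converges, even after $p$-completion.
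\end{thm}

Let $\widetilde A(X;\op E)$ denote the fiber of $A(X;\op E)\to A(*;\op E)$. Before localization, the reduced $A$-theory of a $c$-connected space is $c$-connected. Uniform convergence would force the following maps to vanish for $k\leq c$ and $n$ large.

\begin{cor}\label{cor:finite}
For all $c\geq1$ and $k,n\geq2$, there is a finite $c$-connected complex $X'$ such that
$$\pi_k\widetilde A\big(X';E(n)\big)\longrightarrow\pi_k\widetilde A\big(X';E(2)\big)$$
is nonzero.
\end{cor}

\begin{cor}\label{cor:towers}
Let $\cdots\to L_1'\to L_0'$ be a tower of smashing localizations such that $\Lf\to L_n$ factors through $L_n'$ for each $n$. If
$$(\Sigma^\infty Y)_{(p)}\longrightarrow\holim_nL_n'\Sigma^\infty Y$$
is an equivalence for every simply connected space $Y$, then $L_n'=L_n$ for all $n$.
\end{cor}

\subsection{Models of finite type}

\begin{lem}\label{lem:finite-type}
Let $M$ be a $p$-local spectrum whose homotopy groups are countable and torsion. For every $c\geq0$, there is a $c$-connected spectrum $D$, whose homotopy groups are finite $p$-groups, and a map $D\to M$ that is an $\Lf$-equivalence for all $n$.
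\end{lem}

\begin{proof}
We construct a sequence $M=C_0\to C_1\to\cdots$ in which $C_{j+1}$ is the cofiber of a map to $C_j$ from a $(c+j)$-connected suspension of some $V_i$ with $i\geq1$.

Each $C_j$ has countable homotopy groups. For each $j$ there are thus only countably many homotopy classes $f:\Sigma^aV_i\to C_j$ with $i\geq1$ and $a\in\mathbb Z$. Schedule these diagonally, so that each is treated at some stage $j'\geq j$. To treat $f$, precompose it with a power of the $v_i$-self map large enough that the source is $(c+j')$-connected, and cone off the resulting map to $C_{j'}$.

Let $C=\colim_jC_j$. By construction, $v_i^{-1}[V_i,C]_*=0$, so $C$ is $T(i)$-acyclic for all $i\geq1$. It is also rationally trivial. Hence $D=\fib(M\to C)$ maps to $M$ by an $\Lf$-equivalence for all $n$. Moreover, $D$ is the colimit of a sequence starting at $0$ whose $j$th cofiber is a $(c+j)$-connected finite $p$-torsion spectrum. Its homotopy groups are therefore as claimed.
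\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and of Corollaries \ref{cor:finite} and \ref{cor:towers}}

We use the main theorem of \cite{bhls} in the following form: for every prime $p$, every $m\geq2$, and every finite $p$-local spectrum $V$ of type $m$, the map $L_m^fV\to L_mV$ is not an equivalence.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $m\geq2$, the spectrum $V=V_m\wedge\bS/p$ has type $m$, so $\Delta_m\wedge V\not\simeq0$. Its homotopy groups are annihilated by $p^2$. They are also countable, since $L_m^fV$ is a telescope of finite spectra and $L_mV\simeq L_{K(m)}V$ has finite homotopy groups \cite[\S8]{hovey-strickland}. Put
$$M_m=\bigvee_{j\in\mathbb Z}\Sigma^j\Delta_m\wedge V_m\wedge\bS/p\quad\text{and}\quad M=\bigvee_{m\geq2}M_m.$$
Then $(\pi_kM_m)/p\neq0$ for all $k$ and $m$. We have $\Lf M_m\simeq M_m$ for $n\geq m$, and $\Lf M_m\simeq0$ for $n<m$. Since $M$ is $MU$-acyclic, $L_nM\simeq0$ for all $n$.

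Choose $D\to M$ as in Lemma \ref{lem:finite-type}, and let $X=\Omega^\infty\Sigma D$. Then $L_nD\simeq0$, so there are equivalences of towers
$$\Delta_n\wedge D\xrightarrow{\ \simeq\ }\Lf D\xrightarrow{\ \simeq\ }\bigvee_{2\leq m\leq n}M_m,$$
where the maps in the last tower are the projections. By Theorem \ref{thm:retract} and Corollary \ref{cor:lift}, the tower $\pi_k\Lf D$ is a retract of each of the towers
$$\pi_{k+1}A\big(X;E(n)\big),\qquad K_{k+1}(\Lf\Sigma^\infty_+\Omega X),\qquad\pi_k\Lf\Sigma^\infty\Omega X.$$
By the Milnor sequence, each of the three groups in the statement surjects onto
$$\lim_n\pi_k\Lf D\cong\prod_{m\geq2}\pi_kM_m,$$
and hence onto the uncountable $\mathbb F_p$-vector space $\prod_m(\pi_kM_m)/p$.

The ring $\Lambda_D$ has countable homotopy groups. Its categories of finite and perfect modules, and their Verdier quotients and idempotent completions, thus have countably many objects up to equivalence and mapping spectra with countable homotopy groups. The $S_\bullet$-construction of such a category has the homotopy type of a countable complex. Together with \eqref{eqn:verdier}, this proves the countability assertions.

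Finally, $(\pi_kZ)/p$ injects into $\pi_k(Z/p)$ for any spectrum $Z$. The comparison maps are therefore not equivalences modulo $p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
Keep the notation above, and choose a nonzero element $x$ of $\pi_{k-1}M_2\subseteq\pi_{k-1}(\Delta_n\wedge D)$. The space $X$ has a cell structure whose skeleta are finite and $c$-connected. Since $\Lf\Sigma^\infty\Omega$ preserves filtered colimits, $\sigma_n(x)$ comes from some $y\in\pi_{k-1}\Lf\Sigma^\infty\Omega X'$, where $X'$ is such a skeleton.

The class $\iota(y)$ determines an element of $\pi_k\widetilde A(X';E(n))$. By Theorem \ref{thm:retract}, its image in $\pi_kA(X;E(2))$ is sent to $x\neq0$ in $\pi_{k-1}L_2^fD=\pi_{k-1}M_2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:towers}]
Suppose that $L_m'\neq L_m$. Some suspension $M$ of the fiber of $L_m'\bS\to L_m\bS$ then has $\pi_1M\neq0$. For $n\geq m$, the spectrum $M$ is $L_n'$-local and hence $\Lf$-local. It is $K(i)$-acyclic for $i\leq m$ by construction, and for $i>m$ because it is $L_m^f$-local.

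Let $D=\tau_{\geq2}M$ and $Y=\Omega^\infty D$. The cofiber of $D\to M$ is bounded above and rationally trivial, so it is $\Lf$-acyclic. For $n\geq m$ we therefore have
$$\Delta_n\wedge D\simeq\Lf D\simeq L_n'D\simeq M.$$
By Corollary \ref{cor:lift}, the map $\lim_n\pi_1\Lf\Sigma^\infty Y\to\pi_1M$ induced by $\ell$ is surjective. It factors through $\lim_n\pi_1L_n'\Sigma^\infty Y$. Thus $\pi_1\holim_nL_n'\Sigma^\infty Y\neq0$, although $Y$ is simply connected.
\end{proof}

\appendix

\section{Synthetic spectra}\label{appendix}

We collect here the properties of Pstr\k{a}gowski's $MU$-based synthetic spectra used in Section \ref{sec:descent}. They are proved in \cite[\S4]{pstragowski}; see also \cite[\S9]{bhs}.

There is a stable, presentably symmetric monoidal $\infty$-category $\syn$, with compact unit $\one$, and a lax symmetric monoidal functor $\nu$ from spectra to $\syn$, with $\nu\bS=\one$.

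\begin{notn}
We write $S^{k,s}=\Sigma^{-s}\nu S^{k+s}$ and $\pi_{k,s}Z=[S^{k,s},Z]$. Thus $\Sigma S^{k,s}=S^{k+1,s-1}$, and $S^{k,s}\otimes S^{k',s'}\simeq S^{k+k',s+s'}$ by (S1) below.
\end{notn}

\begin{enumerate}
\item[(S1)] The functor $\nu$ is fully faithful and preserves filtered colimits. The map $\nu Y\otimes\nu Z\to\nu(Y\wedge Z)$ is an equivalence if $Y$ is a filtered colimit of finite spectra with projective $MU$-homology.
\item[(S2)] The functor $\nu$ preserves every cofiber sequence that induces a short exact sequence in $MU$-homology.
\item[(S3)] There is a map $\tau:S^{0,-1}\to\one$ whose inversion defines a symmetric monoidal, colimit-preserving functor $\re$ from $\syn$ to spectra, with $\re\nu\simeq\mathrm{Id}$.
\item[(S4)] If $M$ is an $MU$-module, then $\pi_{k,s}\nu M=0$ for $s>0$.
\item[(S5)] There is an isomorphism of rings $\pi_{k,s}(\one/\tau)\cong\ext^{s,k+s}_{MU_*MU}(MU_*,MU_*)$.
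\end{enumerate}

We also need the following well known consequence.

\begin{lem}\label{lem:negative}
If $k<0$, then $\pi_{k,s}\one=0$ for all $s$.
\end{lem}

\begin{proof}
For $s\leq0$, full faithfulness of $\nu$ gives $\pi_{k,s}\one\cong\pi_k\bS=0$. By (S5), there are exact sequences
$$\pi_{k+1,s-1}\one\longrightarrow\ext^{s-1,k+s}_{MU_*MU}(MU_*,MU_*)\longrightarrow\pi_{k,s+1}\one\xrightarrow{\ \tau\ }\pi_{k,s}\one.$$
The $\ext$ group lies in the stem $k+1\leq0$. It therefore vanishes unless it is $\ext^{0,0}$, in which case it is generated by the image of the unit. Hence $\tau$ is injective, and the result follows by induction on $s$.
\end{proof}

\end{document}
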